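# Sharp Bounds on Selection Bias From the Causal Effects That Produce It

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simple bounds on selection bias depend on associations that selection itself creates, whereas investigators usually know about causal effects. We derive sharp bounds in terms of those effects. Selection may involve any number of stages, intermediate variables, and unmeasured causes, provided that the variables directly affected by the two causes of interest follow logistic models. Our main result is that Yule's coefficient of colligation multiplies across such a process. In the absence of product terms, the coefficient of the induced odds ratio is at most the product of the coefficients of the two causal effects. An effect whose later influence on selection is not monotone enters as a squared odds ratio, and product terms contribute one further factor. Selection bias in a risk ratio is therefore bounded by a product of three coefficients, whatever the type or dimension of the unmeasured factor. To explain away a risk ratio of 1.5, at least one of three causal effects must reach 7.5; the usual summary measure, based on an induced association, is 2.37. We also give bounds for normally distributed factors, outcome-dependent selection, and networks with many paths. The proof rests on a Schwarz lemma in two complex variables.

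---

Restricting a study to a common effect of two variables makes those variables dependent. Whether this dependence is large enough to matter has long been debated, for example in connection with the obesity paradox. Smith and VanderWeele [1] bounded the resulting bias by expressions resembling those for unmeasured confounding [2]. Later work extended their bounds to several inclusion criteria and examined their sharpness [3,4]. For effects in the selected population, the bound requires the association that selection induces between the exposure and an unmeasured factor. Smith and VanderWeele noted that this parameter is hard to specify and suggested an approximate substitute.

What is needed is a way to pass from causal effects to the association that they induce. In linear models this is done by multiplying coefficients along paths [5,6]. Greenland [7] derived bounds for binary variables with homogeneous odds ratios and argued that bias weakens as paths lengthen. Flanders and Ye [8] bounded M-bias, and exact formulas and sign conditions are available for small diagrams [9–11]. Numerical work with logistic models has found the bias to be small relative to the effects that cause it [12].

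Real selection processes are larger than these diagrams. To enter a study, a person may have to develop one of several conditions, survive, receive a diagnosis, and consent. Each step has causes that nobody has measured. Averaging over these steps and causes destroys the logistic form and creates interactions, so a formula for a single regression does not apply.

In this article, we show that one sharp inequality holds for all such processes, and we derive sensitivity analyses from it. The Table summarizes the bounds, and all proofs are in the Appendix. Probabilities may be read as conditional on measured covariates throughout.

## THE COLLIDER INEQUALITY

### The Selection Process

Let $S=1$ indicate selection, and let $X_1$ and $X_2$ be two causes of selection. Each may be of any type or dimension. Let $W$ collect the background causes of selection, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent standard logistic errors. We take $W$, $\varepsilon$, and $(X_1,X_2)$ to be mutually independent. A *selection process* has the form

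$$L_j=t_j(X_1,X_2,W)+\varepsilon_j\quad(j=1,\dots,n),\qquad P(S=1\mid X_1,X_2,W,L)=F(L,W),$$

where the functions $t_j$ and $F$ are arbitrary. Write $s(x_1,x_2)=P(S=1\mid X_1=x_1,X_2=x_2)$, which we assume is positive.

This form covers causal diagrams of any size. Suppose that each direct effect of $X_1$ or $X_2$ is on a binary variable $M_j$ with

$$\operatorname{logit}P(M_j=1\mid\text{its causes})=t_j(X_1,X_2,W)+h_j(\text{earlier intermediate variables},W).$$

Then $M_j=1$ exactly when $L_j+h_j>0$. Every other variable on the way to $S$ may have any mechanism, with its error included in $W$. Thus $S$ is a function of $(L,W)$. Ordinal variables with proportional odds are covered in the same way. So is any selection probability strictly between 0 and 1, by taking $n=1$ and $t_1=\operatorname{logit}s$.

We set $k_j=1$ if $F$ is nondecreasing in $L_j$, possibly after reversing the sign of $L_j$, and $k_j=2$ otherwise. For example, all $k_j=1$ if the intermediate variables can be coded so that none of them prevents a later one or prevents selection. This includes requiring all of several criteria, any one of them, or any monotone combination. The effects of $X_1$ and $X_2$ themselves may have either sign.

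### The Parameters

Let $\lambda_{1j}$ be the largest log odds ratio for the direct effect of $X_1$ on the $j$th variable. If the effect changes direction with $W$, we add the largest effects in the two directions. Formally, with $\Delta(w)=t_j(x_1',x_2,w)-t_j(x_1,x_2,w)$,

$$\lambda_{1j}=\sup_{x_1,x_1',x_2}\Big\{\sup_w\max(\Delta(w),0)+\sup_w\max(-\Delta(w),0)\Big\}.$$

Define $\lambda_{2j}$ likewise. The total strengths of the two causes are

$$\mathrm{OR}_{X_1S}=\exp\sum_j k_j\lambda_{1j},\qquad \mathrm{OR}_{X_2S}=\exp\sum_j k_j\lambda_{2j}.$$

Each is a product of direct-effect odds ratios, with the nonmonotone ones squared. Product terms between the two causes are measured by

$$\omega=\exp\sup\sum_j\big|t_j(x_1',x_2',w)-t_j(x_1',x_2,w)-t_j(x_1,x_2',w)+t_j(x_1,x_2,w)\big|.$$

Thus $\omega=1$ when no $t_j$ contains such a term. We assume that these parameters are finite.

For a ratio $\theta\ge1$, Yule's coefficient of colligation [13] is

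$$c(\theta)=\frac{\sqrt\theta-1}{\sqrt\theta+1}=\tanh\frac{\log\theta}{4}.$$

We define

$$B(a,b)=\left(\frac{\sqrt{ab}+1}{\sqrt a+\sqrt b}\right)^2,\qquad\text{so that}\qquad c\{B(a,b)\}=c(a)\,c(b).$$

Selection multiplies the odds ratio between $X_1$ and $X_2$ by a cross-product ratio of selection probabilities [9,14]. Our main result bounds that ratio.

### Result 1

For every selection process and all values $x_1,x_1',x_2,x_2'$,

$$\frac{s(x_1,x_2)\,s(x_1',x_2')}{s(x_1',x_2)\,s(x_1,x_2')}\le\omega\,B(\mathrm{OR}_{X_1S},\mathrm{OR}_{X_2S}).$$

For $\omega=1$ the bound is sharp: for every $n$ and every choice of the $k_j$, $\lambda_{1j}$, and $\lambda_{2j}$, there are processes that come arbitrarily close to it.

Exchanging $x_1$ and $x_1'$ gives the reciprocal lower bound. For one logistic regression on two binary causes and no $W$, Result 1 is a direct calculation of the kind given by Greenland [7]. The function $B$ also appears in bounds for confounding [15,16] and in the Birkhoff–Hopf inequality [17,18].

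The content of Result 1 is that the same function governs every selection process. The number of intermediate variables, their interactions with each other, and the strength of their background causes do not enter the bound. With monotone mechanisms and no product terms, an entire selection process can distort an odds ratio no more than a single confounder with the same two total odds ratios could.

## EFFECTS IN THE SELECTED POPULATION

### The Bounding Factor

Let $A$ be a binary exposure, $Y$ a binary outcome with potential outcomes $Y_a$, and $U$ an unmeasured factor of any kind. We assume consistency and three further conditions:

1. $A$ and $U$ are independent in the total population.
2. $S$ arises from a selection process with causes $X_1=A$ and $X_2=U$.
3. $Y_a\perp\!\!\!\perp(A,S)\mid U$.

If selection itself affects the outcome, as a disease affects mortality, $Y_a$ should be read as the outcome under exposure $a$ with $S$ set to 1.

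Let $r_a(u)=P(Y_a=1\mid U=u)>0$, and define

$$\mathrm{RR}_{UY}=\max_a\frac{\sup_u r_a(u)}{\inf_u r_a(u)}.$$

The observed and causal risk ratios in the selected population are

$$\mathrm{RR}^{\rm obs}=\frac{P(Y=1\mid A=1,S=1)}{P(Y=1\mid A=0,S=1)},\qquad \mathrm{RR}^{\rm true}_{S=1}=\frac{P(Y_1=1\mid S=1)}{P(Y_0=1\mid S=1)}.$$

### Result 2A

Under conditions 1–3, $\mathrm{RR}^{\rm obs}/\mathrm{RR}^{\rm true}_{S=1}$ lies between $1/\mathrm{BF}$ and $\mathrm{BF}$, where

$$\mathrm{BF}=B\{\omega B(\mathrm{OR}_{AS},\mathrm{OR}_{US}),\,\mathrm{RR}_{UY}\}.$$

If $\omega=1$, then

$$c(\mathrm{BF})=c(\mathrm{OR}_{AS})\,c(\mathrm{OR}_{US})\,c(\mathrm{RR}_{UY}),$$

and the bound is sharp for every value of the true risk ratio.

None of these parameters is an association induced by selection. For weak effects and $\omega=1$,

$$\log\mathrm{BF}\approx\tfrac1{16}\,\log\mathrm{OR}_{AS}\,\log\mathrm{OR}_{US}\,\log\mathrm{RR}_{UY}.$$

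The bias is therefore of third order, whereas confounding is of second order. Because $c<1$, we also have $\mathrm{BF}\le B(\mathrm{OR}_{AS},\mathrm{RR}_{UY})$ when $\omega=1$, however strongly $U$ affects selection.

### A Summary Measure

Setting the three parameters equal gives a single number that can be reported with an estimate or a confidence limit.

### Result 2B

Suppose that conditions 1–3 hold, $\omega=1$, $\mathrm{RR}^{\rm obs}>1$, and $\mathrm{RR}^{\rm true}_{S=1}\le1$. Then at least one of $\mathrm{OR}_{AS}$, $\mathrm{OR}_{US}$, and $\mathrm{RR}_{UY}$ is as large as

$$\left\{\frac{1+c(\mathrm{RR}^{\rm obs})^{1/3}}{1-c(\mathrm{RR}^{\rm obs})^{1/3}}\right\}^2.$$

No larger threshold is valid.

### Example: Obesity Paradox

Smith and VanderWeele [1] reanalyzed a study of patients with coronary artery disease [19]. Mortality was 1.50 times as high (95% confidence interval = 1.22, 1.86) with a body mass index 10 units lower. Their summary measures were 2.37 for the estimate and 1.74 for the lower limit. Result 2B gives 7.5 and 4.7. Three causal effects of 2.37 each would produce a bias of at most 1.04.

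Suppose, for illustration, that the total effect of obesity on the selection process is $\mathrm{OR}_{AS}=2$. Without product terms, explaining the estimate requires $\mathrm{RR}_{UY}\ge14.9$, whatever the value of $\mathrm{OR}_{US}$. If $\mathrm{OR}_{US}=\mathrm{RR}_{UY}=4$, the bias is at most 1.08. Allowing product terms with $\omega=1.5$ raises this bound to 1.23. These conclusions hold for every distribution of $U$ and every selection process with the stated parameters.

### A Normally Distributed Factor

Parameters defined by maxima can be infinite when $U$ is unbounded. For a normal factor, effects per standard deviation suffice.

### Result 3

Assume conditions 1–3, with $U$ standard normal and $t_j=\alpha_j(A,W)+\beta_jU$. Suppose that each $\log r_a(u)$ is nondecreasing with slope at most $\gamma$, as in a logistic outcome model with coefficient $\gamma\ge0$. Let $\beta=\sum_jk_j|\beta_j|$. Then $\mathrm{RR}^{\rm obs}/\mathrm{RR}^{\rm true}_{S=1}$ lies between the reciprocal of $B(\mathrm{OR}_{AS},e^{\beta\gamma})$ and $B(\mathrm{OR}_{AS},e^{\beta\gamma})$. The bound is sharp.

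In the obesity example with $\mathrm{OR}_{AS}=2$, a frailty that triples the odds of both selection and death per standard deviation produces a bias of at most 1.22.

## EFFECTS IN THE TOTAL POPULATION

When exposure and outcome both affect selection, Result 1 applies directly with $X_1=A$ and $X_2=Y$.

### Result 4A

If $S$ arises from a selection process with causes $A$ and $Y$, the selected and population odds ratios differ by a factor of at most $\omega B(\mathrm{OR}_{AS},\mathrm{OR}_{YS})$. For $\omega=1$ this bound is sharp.

When selection operates through $U$ instead, the target is $\mathrm{RR}^{\rm true}=P(Y_1=1)/P(Y_0=1)$. Effect modification then matters as well. Let $\mathrm{RR}_{\rm mod}$ be the ratio of the largest to the smallest value of $r_1(u)/r_0(u)$.

### Result 4B

Under conditions 1–3, $\mathrm{RR}^{\rm obs}$ and $\mathrm{RR}^{\rm true}$ differ by a factor of at most $\mathrm{BF}\times B(\mathrm{OR}_{US},\mathrm{RR}_{\rm mod})$. If $\omega=\mathrm{RR}_{\rm mod}=1$, this is the sharp bound of Result 2A.

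## LONGER AND MULTIPLE PATHS

Let $A$ and $Y$ belong to a finite set of finite-valued variables with population distribution

$$p(x)\propto\prod_v\psi_v(x_v)\prod_{\text{edges }uv}\psi_{uv}(x_u,x_v),$$

where the factors are positive. This is a log-linear model with no three-way terms. It includes every diagram in which each of these variables has at most one parent; a variable may itself be a vector. Let $\theta_{uv}$ be the largest cross-product ratio of $\psi_{uv}$, which is the largest population odds ratio between $u$ and $v$ given the remaining variables.

Suppose that these variables feed a selection process with $t_j=\sum_vt_{jv}(x_v)$. Add $S$ to the graph, and join each of its causes $v$ to it by an edge of strength

$$\theta_{vS}=\exp\sum_jk_j(\max t_{jv}-\min t_{jv}).$$

For each path $\pi$ from $A$ to $Y$ that repeats no vertex, define $B_\pi$ by

$$c(B_\pi)=\prod_{e\in\pi}c(\theta_e).$$

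### Result 5

Every odds ratio between $A$ and $Y$ in the selected population is at most $\prod_\pi B_\pi$. This bound is sharp if the paths share no vertices other than $A$ and $Y$. For any fixed graph, the largest possible log odds ratio is asymptotic to $\sum_\pi\log B_\pi$ as the $\theta_e$ tend to 1.

Coefficients thus multiply along paths, including paths through selection, and bounding factors multiply across paths. For the M-structure $A\leftarrow U_1\to S\leftarrow U_2\to Y$, the sharp bound is given by a product of four coefficients, for any numbers of levels of $U_1$ and $U_2$.

**TABLE.** Sharp bounding factors in the absence of product terms

| Structure | Yule's coefficient of the bounding factor | Result |
|---|---|---|
| $A\to S\leftarrow Y$ | $c(\mathrm{OR}_{AS})\,c(\mathrm{OR}_{YS})$ | 4A |
| $A\to S\leftarrow U\to Y$ | $c(\mathrm{OR}_{AS})\,c(\mathrm{OR}_{US})\,c(\mathrm{RR}_{UY})$ | 2A |
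| The same, with $U$ normal | $c(\mathrm{OR}_{AS})\tanh(\beta\gamma/4)$ | 3 |
| $A\leftarrow U_1\to S\leftarrow U_2\to Y$ | $c(\theta_{AU_1})\,c(\theta_{U_1S})\,c(\theta_{U_2S})\,c(\theta_{U_2Y})$ | 5 |

In each row, $S$ stands for an entire selection process.

## DISCUSSION

Earlier formulas and simulations suggested that collider bias is usually modest, but each concerned a particular diagram or distribution. Result 1 shows that the attenuation holds uniformly over selection processes of any size and gives its exact extent. It also shows what an explanation by selection must invoke when the effects involved are moderate. Within this model, the possibilities are a product term between the two causes or intermediate variables whose influence on selection changes direction. Each has its own parameter, so each can be argued on substantive grounds.

The results have limitations. The variables directly affected by the two causes must have logistic errors, although further noise of any kind can be placed in $W$. Multistage probit or proportional hazards processes are covered only through the one-equation representation, in which $\omega$ may exceed 1. Product terms between a cause and an earlier intermediate variable are not represented. Conditions 1–3 exclude confounding by $U$ and effects of the intermediate variables on the outcome.

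Sharpness refers to the stated parameters, and knowing the selection probabilities or the function $F$ could narrow the bounds. We do not claim sharpness when $\omega>1$, when $\mathrm{RR}_{\rm mod}>1$, or for overlapping paths with strong effects. We have also not extended Result 5 to diagrams in which variables outside the selection process have several parents.

## APPENDIX: PROOFS

Write $\sigma(z)=1/(1+e^{-z})$, so that the logistic density is $\sigma'(z)=1/\{4\cosh^2(z/2)\}$. For real $u$ and $|v|<\pi/2$,

$$|\cosh(u+iv)|\ge\cosh u\cos v,\qquad|\arg\cosh(u+iv)|=|\arctan(\tanh u\tan v)|\le|v|.\tag{1}$$

We repeatedly use the fact that a sector with opening less than $\pi$ is closed under positive mixtures.

The plan is to allow the log odds to be complex. Lemma 1 bounds the argument of the resulting selection probability, and Lemma 2 turns that bound into a bound on cross-product ratios.

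### Lemma 1

Let $F:\mathbb R^n\to[0,1]$ be measurable, not almost everywhere zero, and nondecreasing in each coordinate $j\in J$. Put $k_j=1$ for $j\in J$ and $k_j=2$ otherwise. Define

$$f(z)=\int F(l)\prod_j\sigma'(l_j-z_j)\,dl.$$

Then $f$ is holomorphic where $\max_j|\operatorname{Im}z_j|<\pi$, and $|f(t+i\tau)|\le\prod_j\cos^{-2}(\tau_j/2)$ for real $t,\tau$. If $N=\sum_jk_j|\tau_j|<\pi$, then $f(t+i\tau)$ is nonzero and has an argument within $N/2$ of $\frac12\sum_{j\in J}\tau_j$.

*Proof.* Holomorphy and the bound on $|f|$ follow from (1). Put $g(z)=f(z)\exp(-\frac12\sum_{j\in J}z_j)$. We must show that $g(t+i\tau)\neq0$ and $|\arg g(t+i\tau)|\le N/2$.

First suppose that only $z_j$ is nonreal. Integrating out the other coordinates gives

$$f=\int F_j(l)\,\sigma'(l-z_j)\,dl$$

with $F_j\ge0$ not almost everywhere zero. If $j\notin J$, then (1) shows that the integrand has argument at most $|\tau_j|=N/2$ in absolute value.

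If $j\in J$, then $F_j$ is nondecreasing. Hence

$$f=F_j(-\infty)+\int\sigma(z_j-l)\,dF_j(l),$$

first for real $z_j$ and then by analytic continuation. Now

$$\sigma(z_j-l)\,e^{-z_j/2}=\frac{e^{-l/2}}{2\cosh\{(z_j-l)/2\}}.$$

This expression and $e^{-z_j/2}$ both have arguments at most $|\tau_j|/2=N/2$ in absolute value. The claim follows in both cases.

For general $\tau$, we use an analytic disc, as in proofs of the cross theorem for separately analytic functions [20]. Choose $N'$ with $N<N'<\pi$. Since $\sum_jk_j|\tau_j|/N'<1$, there are smooth real functions $\chi_j$ on the unit circle with disjoint supports, each of constant sign, such that $k_j|\chi_j|\le N'$ and $\chi_j$ has mean $\tau_j$.

Let $\Psi_j$ be holomorphic in the unit disc and continuous on its closure, with $\operatorname{Im}\Psi_j=\chi_j$ on the circle and $\Psi_j(0)=t_j+i\tau_j$. The maximum principle gives $|\operatorname{Im}\Psi_j|\le N'<\pi$, so $g\circ\Psi$ is defined on the closed disc.

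At each point of the circle, at most one coordinate of $\Psi$ is nonreal. By the first step, on the circle $g\circ\Psi$ has positive real part and

$$|\arg g\circ\Psi|\le\tfrac12\sum_jk_j|\chi_j|.$$

The real part is therefore positive throughout the disc, and the argument is harmonic. The mean value property gives $|\arg g(t+i\tau)|\le N/2$. ∎

### Lemma 2

Let $g$ be holomorphic with positive real part on

$$T=\{(x,y)\in\mathbb C^2:|\operatorname{Im}x|+|\operatorname{Im}y|<\pi/2\},$$

and real on $\mathbb R^2$. Then for $a,b>0$,

$$\frac{g(a,b)\,g(-a,-b)}{g(a,-b)\,g(-a,b)}\le\frac{\cosh^2(a+b)}{\cosh^2(a-b)}=B(e^{4a},e^{4b}).$$

*Proof.* Using principal logarithms, set

$$\phi(x,y)=\tfrac14\{\log g(x,y)+\log g(-x,-y)-\log g(x,-y)-\log g(-x,y)\}.$$

Then $|\operatorname{Im}\phi|<\pi/2$, so $\tanh(\phi/2)$ has modulus less than 1. It is odd in $x$ and odd in $y$.

Write this function as $H(u,v)$, where $u=x+y$ and $v=x-y$. In these coordinates, $T$ is the product of the strips $|\operatorname{Im}u|<\pi/2$ and $|\operatorname{Im}v|<\pi/2$. Oddness gives

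$$H(-u,-v)=H(u,v),\qquad H(u,\pm u)=0.$$

For an even positive integer $m$, the function

$$P_m(u,v)=H(u,v)^m+H(u,-v)^m$$

is therefore even in $u$ and even in $v$.

The function $\cosh$ maps the strip onto the right half-plane and identifies only $u$ with $-u$. Let $\kappa=\cosh(a+b)\cosh(a-b)>1$. For $\operatorname{Re}\zeta>0$, choose $u,v$ in the strip with $\cosh u=\zeta$ and $\cosh v=\kappa/\zeta$, and put $q_m(\zeta)=P_m(u,v)$. This value does not depend on the choices.

The function $q_m$ is continuous and bounded by 2. It is holomorphic except possibly at the branch points $\zeta=1$ and $\zeta=\kappa$, and these singularities are removable.

Near $\zeta_0=\sqrt\kappa$, we can choose $u$ and $v$ holomorphically, with $u=v$ at $\zeta_0$. Both $H(u,v)$ and $H(u,-v)$ vanish there, so $q_m$ has a zero of order at least $m$. The Schwarz lemma for the half-plane gives

$$|q_m(\zeta)|\le2\left|\frac{\zeta-\zeta_0}{\zeta+\zeta_0}\right|^m.$$

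Take $\zeta=\cosh(a+b)$, with $u=a+b$ and $v=a-b$. Both terms of $P_m$ are then nonnegative. Taking $m$th roots and letting $m\to\infty$ yields

$$\tanh\{\phi(a,b)/2\}\le\frac{\zeta-\zeta_0}{\zeta+\zeta_0}.$$

Hence $e^{\phi(a,b)}\le\zeta/\zeta_0=\{\cosh(a+b)/\cosh(a-b)\}^{1/2}$. Raising to the fourth power completes the proof. ∎

### Lemma 3 (Birkhoff–Hopf [17,18])

If $R_1$ and $R_2$ are positive random variables with $\sup R_i/\inf R_i\le\theta_i$, then

$$\frac1{B(\theta_1,\theta_2)}\le\frac{E(R_1R_2)}{E(R_1)E(R_2)}\le B(\theta_1,\theta_2).$$

*Proof.* Let $a_i=\frac14\log\theta_i$, which we may assume is positive. Write $R_i$ as a constant times $e^{2a_i\xi_i}$ with $|\xi_i|\le1$. Apply Lemma 2 at $(a_1,a_2)$ to

$$g(x,y)=E\exp\{(x+a_1)\xi_1+(y+a_2)\xi_2\}$$

and to $g(x,-y)$. ∎

### Proof of Result 1

**The bound.** Let $J=\{j:k_j=1\}$, and define $f_w$ from $F(\cdot,w)$ as in Lemma 1. Values of $w$ with $f_w=0$ contribute nothing and can be ignored. Because $|(\log\sigma')'|\le1$, for real $t,t'$ we have

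$$f_w(t')\le f_w(t)\exp\sum_j|t_j'-t_j|.\tag{2}$$

Fix $x_1,x_1',x_2,x_2'$, and put

$$t^0(w)=t(x_1,x_2,w),\qquad d_1(w)=t(x_1',x_2,w)-t^0(w),\qquad d_2(w)=t(x_1,x_2',w)-t^0(w).$$

Define

$$G(z_1,z_2)=E\,f_W\{t^0(W)+z_1d_1(W)+z_2d_2(W)\}.$$

Then $G(0,0)=s(x_1,x_2)$, $G(1,0)=s(x_1',x_2)$, and $G(0,1)=s(x_1,x_2')$. By (2), $s(x_1',x_2')\le\omega G(1,1)$. It therefore suffices to bound the cross-product ratio of $G$ on $\{0,1\}^2$.

Let $\Lambda_i=\log\mathrm{OR}_{X_iS}$. If either $\Lambda_i$ is zero, that ratio is 1, so assume both are positive. Write $\eta_i=\operatorname{Im}z_i$, and consider the region

$$\Lambda_1|\eta_1|+\Lambda_2|\eta_2|<\pi.$$

The imaginary parts $\tau_j=\eta_1d_{1j}(w)+\eta_2d_{2j}(w)$ satisfy $\sum_jk_j|\tau_j|\le\Lambda_1|\eta_1|+\Lambda_2|\eta_2|$. The bound on $|f_w|$ in Lemma 1 is thus locally uniform in this region and uniform in $w$. It follows that $G$ is holomorphic there.

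For $j\in J$, choose an interval $I_{ij}$ of length $\lambda_{ij}$ that contains 0 and every $d_{ij}(w)$. For $j\notin J$, let $I_{ij}=[-\lambda_{ij},\lambda_{ij}]$. The sum $I_i=\sum_jI_{ij}$ is an interval of length $\Lambda_i$. Call its midpoint $\mu_i$.

Lemma 1 places an argument of $f_w$ in a sum of $n$ intervals. The $j$th runs from 0 to $\tau_j$ if $j\in J$, and from $-|\tau_j|$ to $|\tau_j|$ otherwise. In either case it is contained in $\eta_1I_{1j}+\eta_2I_{2j}$.

For every $w$, the argument therefore lies in the same interval $\eta_1I_1+\eta_2I_2$. This interval has midpoint $\mu_1\eta_1+\mu_2\eta_2$ and length less than $\pi$. Averaging over $W$ shows that

$$G(z_1,z_2)\,e^{-\mu_1z_1-\mu_2z_2}$$

has positive real part throughout the region.

The exponential factor does not change cross-product ratios. Substitute $x=\Lambda_1(z_1-\frac12)/2$ and $y=\Lambda_2(z_2-\frac12)/2$. The region becomes $T$, and $\{0,1\}^2$ becomes the four points $(\pm\Lambda_1/4,\pm\Lambda_2/4)$. Lemma 2 now gives the bound.

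**Sharpness.** Let $X_1,X_2\in\{0,1\}$ and $t_j=\lambda_{1j}X_1+\lambda_{2j}X_2$. Let $W$ take two equally likely values, $+$ and $-$, and set

$$F(L,+)=\delta_+\prod_j1(L_j>M),\qquad F(L,-)=\delta_-\prod_{j\notin J}1(L_j<-M).$$

As $M\to\infty$, we have $e^MP(L_j>M)\to e^{t_j}$ and $e^MP(L_j<-M)\to e^{-t_j}$. For any $\xi>0$, we can therefore choose $\delta_\pm\in(0,1]$, depending on $M$, so that a constant multiple of $s$ converges to

$$\exp\Big(-\sum_{j\notin J}t_j\Big)\Big\{1+\xi\exp\sum_jk_jt_j\Big\}.\tag{3}$$

With $a=\mathrm{OR}_{X_1S}$ and $b=\mathrm{OR}_{X_2S}$, the cross-product ratio of (3) is

$$\frac{(1+\xi)(1+\xi ab)}{(1+\xi a)(1+\xi b)}.\tag{4}$$

This equals $B(a,b)$ at $\xi=(ab)^{-1/2}$. ∎

### Proof of Results 2A and 2B

Let $E_a$ denote expectation over $U$ given $A=a$ and $S=1$. By condition 1, this distribution has density proportional to $s(a,u)$ with respect to the population distribution of $U$.

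By Result 1, the values of $s(1,u)/s(0,u)$ differ by a factor of at most $\omega B(\mathrm{OR}_{AS},\mathrm{OR}_{US})$. Applying Lemma 3 under $E_0$ to this ratio and to $r_a(U)$ shows that

$$\rho_a=E_1r_a/E_0r_a\in[1/\mathrm{BF},\mathrm{BF}].$$

Let $p=P(A=1\mid S=1)$. Condition 3 gives

$$\mathrm{RR}^{\rm obs}=\frac{E_1r_1}{E_0r_0},\qquad P(Y_a=1\mid S=1)=pE_1r_a+(1-p)E_0r_a.$$

Hence

$$\frac{\mathrm{RR}^{\rm obs}}{\mathrm{RR}^{\rm true}_{S=1}}=\frac{\rho_1(p\rho_0+1-p)}{p\rho_1+1-p}.\tag{5}$$

This expression is increasing in both $\rho_0$ and $\rho_1$, and equals their common value when they coincide. The bound follows.

For sharpness, let $U$ be binary and use the process above, whose cross-product ratio $\theta$ is arbitrarily close to $B(\mathrm{OR}_{AS},\mathrm{OR}_{US})$. Let $r_a(u)=b_a(\mathrm{RR}_{UY})^u$, with $b_0,b_1$ small and $b_1/b_0$ equal to the desired true risk ratio. Choose the prevalence of $U$ so that its odds under $E_0$ are $(\theta\,\mathrm{RR}_{UY})^{-1/2}$. By (4), $\rho_0=\rho_1=B(\theta,\mathrm{RR}_{UY})$. Reversing the coding of $A$ gives the lower bound.

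Result 2B follows by solving $c(\theta)^3=c(\mathrm{RR}^{\rm obs})$ for $\theta$ and using this sharpness. ∎

### Proof of Result 3

By (5), it suffices to bound each $\rho_a$. Let $\tilde U$ have density proportional to $r_a(u)$ times the standard normal density. Then

$$\rho_a=\frac{E\,s(1,\tilde U)\;E\,s(0,U)}{E\,s(1,U)\;E\,s(0,\tilde U)}.$$

The function $r_a(u)$ is nondecreasing and $r_a(u)e^{-\gamma u}$ is nonincreasing. Thus $\tilde U$ lies between $N(0,1)$ and $N(\gamma,1)$ in the likelihood ratio order, and hence in the stochastic order. Matching quantiles gives $\tilde U=U+\delta(U)$ with $0\le\delta\le\gamma$.

Now include $U$ in $W$, introduce a cause $X_2\in\{0,1\}$, and set

$$t_j=\alpha_j(A,W)+\beta_jU+X_2\beta_j\delta(U).$$

This process has $\omega=1$ and $\lambda_{2j}\le|\beta_j|\gamma$, and its cross-product ratio is $\rho_a$. Result 1 gives the bound.

For sharpness, use the process leading to (3), with $t_j=\lambda_{1j}A+|\beta_j|U$. Take $r_a(u)$ proportional to $e^{\gamma\min(u,M')}$, and let $M$ and then $M'$ tend to infinity. The distribution of $\tilde U$ tends to $N(\gamma,1)$.

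The limits pass through the expectations by dominated convergence, since $e^M\sigma(t-M)\le e^t$. Averaging (3) over $N(0,1)$ and $N(\gamma,1)$ gives the cross-product ratio (4), with $a=\mathrm{OR}_{AS}$, $b=e^{\beta\gamma}$, and a rescaled $\xi$. We choose $\xi$ so that this ratio is $B(a,b)$. ∎

### Proof of Results 4A and 4B

Result 4A is Result 1 with $X_1=A$ and $X_2=Y$.

For Result 4B, let $E^*$ denote expectation under the population distribution of $U$ weighted by $r_0(U)$. With $R_1=r_1(U)/r_0(U)$ and $R_2=s(1,U)$,

$$\frac{\mathrm{RR}^{\rm obs}}{\mathrm{RR}^{\rm true}}=\rho_0\,\frac{E^*(R_1R_2)}{E^*(R_1)E^*(R_2)}.$$

By (2), the values of $R_2$ differ by a factor of at most $\mathrm{OR}_{US}$. Lemma 3 and the bound on $\rho_0$ complete the proof. The example showing sharpness in Result 2A has $\mathrm{RR}_{\rm mod}=1$. ∎

### Proof of Result 5

We use the vertex-splitting device of Weitz [21]; bounds by sums over self-avoiding paths go back to Fisher [22]. Two facts are needed.

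First, let $Z(a,y)=\sum_v\psi(a,v)Z'(v,y)$, where all terms are positive. If the cross-product ratios of $\psi$ and $Z'$ are at most $\theta$ and $\theta'$, those of $Z$ are at most $B(\theta,\theta')$. This is Lemma 3 applied to $\psi(a',v)/\psi(a,v)$ and $Z'(v,y')/Z'(v,y)$, with weights proportional to $\psi(a,v)Z'(v,y)$.

Second, for $\theta,\theta_i\ge1$,

$$B\Big(\theta,\prod_i\theta_i\Big)\le\prod_iB(\theta,\theta_i).$$

This holds because $u\mapsto\operatorname{artanh}\{c(\theta)\tanh u\}$ is concave on $[0,\infty)$ and vanishes at zero.

We argue by induction on the number of variables. Fix $a,a',y,y'$, and work with the unnormalized table of $A$ and $Y$ in the selected population. Give each edge at $A$ its own copy of the value of $A$, and change these copies from $a$ to $a'$ one at a time.

This writes the odds ratio as a product with one factor for each edge $e$ at $A$. In the factor for $e$, only that edge depends on $A$. The other edges at $A$ are held fixed and can be absorbed into the $\psi_v$ or into constant shifts of the $t_j$. There are three cases.

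1. If $e$ joins $A$ to $Y$, the factor is at most $\theta_e$.

2. Suppose that $e$ joins $A$ to a variable $v\ne Y$. The induction hypothesis applies to the pair $(v,Y)$ in the model without $A$. By the two facts, the factor is at most $\prod B_\pi$ over the paths that begin with $e$.

3. If $e$ joins $A$ to $S$, split $Y$ in the same way. An edge from $Y$ to a variable $v$ is handled as in case 2, by induction in the model without $Y$. It contributes the paths that begin with $e$ and end with that edge. For the edge from $Y$ to $S$, both $A$ and $Y$ are now attached only to $S$. All remaining variables can then be included in $W$. Result 1 bounds this factor by $B(\theta_{AS},\theta_{YS})$, which corresponds to the path through $S$ alone.

Every path occurs exactly once. With only two variables no induction is needed, so the bound is proved.

For sharpness, take variables with values $\pm1$ and $\psi_{uv}=\theta_{uv}^{x_ux_v/4}$. Use the process leading to (3) with $\xi=1$, taking the $t_{jv}$ linear in $x_v$. Choose the $\psi_v$ to cancel all factors involving a single variable. In the limit, selection contributes

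$$\cosh\Big(\tfrac14\sum_vx_v\log\theta_{vS}\Big).$$

This factor is also obtained by treating $S$ as one more variable with values $\pm1$ and summing it out. If the paths share no interior vertices, summing along each one shows that the odds ratio is exactly $\prod_\pi B_\pi$.

For a general graph, symmetry gives $c(\mathrm{OR})=E(AY)$ in this model. Each edge factor is proportional to $1+c(\theta_{uv})x_ux_v$. Expanding their product gives a numerator for $E(AY)$ of at least $\sum_\pi c(B_\pi)$ and a denominator of $1+o(1)$. Since $\log\theta\sim4c(\theta)$ as $\theta\to1$, this matches the upper bound asymptotically. ∎
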